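\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Cb}{\overline{\mathcal{C}}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cl}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cone}{Cone}
\newcommand{\id}{\mathrm{id}}

\title{Completeness of the Algebraic Hopf Invariants\\ by a Change of Generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

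\begin{abstract}
The purpose of this paper is to give a short proof of Wierstra's theorem that the algebraic Hopf invariant $mc_\infty(f)$ determines a map $f:X\to Y$, from a finite simply-connected CW-complex to a simply-connected space, up to rational homotopy. After one change of generators, a twisting morphism becomes a pair consisting of its Maurer-Cartan element and an arbitrary linear map, and linear maps can be joined by straight lines. Together with Yoneda's lemma this replaces the model categories of the original proof. The only homotopy theory we quote is Quillen's theorem on the functor through which the invariant is defined.
\end{abstract}

\tableofcontents

\section{Introduction}

How can one recognize that two maps are homotopic? For maps $S^{4n-1}\to S^{2n}$ the rational answer is a single number, the Hopf invariant. Sinha and Walter \cite{SW} found Hopf invariants which answer the rational question for all maps from a sphere to a simply-connected space. Wierstra \cite{W} then replaced the sphere by a finite complex. His invariant $mc_\infty(f)$ of a map $f:X\to Y$ lies in the moduli space $\mathcal{MC}(X,Y)$ of Maurer-Cartan elements of a convolution $L_\infty$-algebra. We give a new proof of his main result, \cite[Theorem 1.1]{W}.

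\begin{theorem}\label{thm:main}
Let $X$ be a finite simply-connected CW-complex and let $Y$ be a simply-connected space. Two maps $f,g:X\to Y$ are rationally homotopic if and only if $mc_\infty(f)=mc_\infty(g)$. Moreover, $mc_\infty$ induces a bijection from the set of morphisms $X\to Y$ in the rational homotopy category to $\mathcal{MC}(X,Y)$.
\end{theorem}

There is no finiteness assumption on $Y$, and the proof covers every choice made in the definition of $mc_\infty$. Let us recall that definition. Quillen's functor turns $f$ into a morphism of cocommutative coalgebras $f:C\to D$, and the cobar construction $\Omega$ turns this into a morphism of shifted $L_\infty$-algebras. One chooses a minimal model $i:M\to\Omega C$, where $M$ is generated by $H_*(C)$, and a quasi-isomorphism $p:\Omega D\to L=H_*(\Omega D)$. Then $mc_\infty(f)$ is the gauge class of $p\circ\Omega f\circ i$. Our proof rests on an exact description of what is lost by composing with $i$.

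\begin{theorem}\label{thm:product}
Let $U\subset C$ be a graded complement of the cycles. For every algebra $A$ the map
\[
\Hom_{alg}(\Omega C,A)\longrightarrow \Hom_{alg}(M,A)\times\Hom_\K(U,A)_0,\qquad \varphi\longmapsto(\varphi i,\varphi|_U),
\]
is a bijection.
\end{theorem}

The second factor is a vector space. A gauge equivalence in the first factor therefore lifts to a homotopy with prescribed ends, by linear interpolation on $U$. It follows that gauge classes form a functor on the homotopy category of coalgebras. Yoneda's argument shows that the bar construction $BL$ represents this functor, and a direct cancellation shows that $D\to BL$ is a quasi-isomorphism. These steps make up the whole proof.

The proof in \cite{W} goes through the model structures on algebras \cite{Hin} and on coalgebras \cite{Val,DCH}, the Quillen equivalence between them, Ken Brown's lemma, homotopy transfer and rectification. It also invokes the comparison of gauges with homotopies from \cite{RNW2}, although that step is elementary for finite $X$. Our proof of Theorem \ref{thm:main} uses none of these results. Nor does it reprove them in disguise: it needs no lifting property, no transitivity of homotopy, and neither the resolution $\Omega BA\to A$ nor the homotopy invariance of $\Omega$. We quote only the bar-cobar adjunction and, as \cite{W} does, Quillen's theorem \cite{Q}. Descriptions of homotopy classes by Maurer-Cartan elements also follow from the models for mapping spaces in \cite{Ber,Laz,BG,RNW1} and, most recently, \cite{CF}. Those papers determine the entire mapping space and need correspondingly more machinery.

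The ingredients of our proof are classical. The splitting of a free algebra into a minimal and a contractible part is due to Sullivan \cite{Sul} and to Baues and Lemaire \cite{BL}; see also \cite{FHT}. The closest precedent is Kontsevich's use of such a splitting to prove the homotopy invariance of Maurer-Cartan moduli \cite[Section 4]{Kon}. Theorem \ref{thm:product} is also a relative of the formal Kuranishi theorem \cite{Get}. What we add is the observation that a splitting on the source side alone is enough for completeness, so that no homotopy theory of algebras has to be set up.

Wierstra also states a version of the theorem for unbounded coalgebras over an arbitrary cooperad. In Section \ref{sec:general}, which is not needed for Theorem \ref{thm:main}, we prove that version under a hypothesis used in his proof, and we show that the hypothesis cannot be omitted.

\section{Conventions}

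\begin{convention}
We work with homologically graded chain complexes over a field $\K$ of characteristic $0$ and use the Koszul sign rule. A graded object is \emph{simply-connected} if it vanishes in degrees below $2$. Spaces and maps are based, and when they occur $\K=\Q$.
\end{convention}

\begin{convention}
We fix a dg cooperad $\C$ with $\C(0)=0$ and $\C(1)=\K$, and we let $\P=\Omega_{op}\C$ be its operadic cobar construction. A \emph{coalgebra} is a conilpotent dg $\C$-coalgebra and an \emph{algebra} is a dg $\P$-algebra. All morphisms are strict. We write $\C(V)=V\oplus\Cb(V)$ for the cofree coalgebra, where $\Cb(V)$ consists of the words of length at least $2$.

For Theorem \ref{thm:main} only the cocommutative cooperad matters. In that case $\Cb(V)=\bigoplus_{n\geq2}\mathrm{Sym}^nV$, and algebras are shifted $L_\infty$-algebras.
\end{convention}

\begin{convention}\label{conv:sc}
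Until Section \ref{sec:general}, the cooperad $\C$ is non-negatively graded and all coalgebras are simply-connected. The \emph{homotopy category} of coalgebras is obtained by formally inverting the quasi-isomorphisms, and its sets of morphisms are denoted by $[C,D]$.
\end{convention}

\part{Preliminaries}

\section{Bar and cobar constructions}

This section fixes the notation, for which see \cite[Chapters 10 and 11]{LV}, and proves the two facts about the bar construction that we need.

\subsection{Free algebras and the bar-cobar adjunction}

An algebra is a complex $A$ with a map $l:\Cb(A)\to A$ of degree $-1$, such that adding the coderivation determined by $l$ to the differential of $\C(A)$ gives a map of square zero. The resulting dg coalgebra is the \emph{bar construction} $BA$.

If differentials are ignored, $l$ is subject to no relations. So the free algebra $\P(V)$ is spanned by rooted trees, with vertices labelled by $\Cb$ and leaves labelled by $V$. Write $\P(V)=V\oplus\P^{\geq2}(V)$ according to the number of leaves. A tree with at least two leaves decomposes uniquely at its root vertex, which means that
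\begin{equation}\label{eq:root}
l:\Cb(\P(V))\longrightarrow\P^{\geq2}(V)\quad\text{is bijective.}
\end{equation}
If $V$ is simply-connected, each operation has larger degree than any of its arguments, and a tree with $k$ leaves has degree at least $k+1$.

\begin{definition}
An algebra of the form $F=(\P(V),d)$ is \emph{quasi-free}. Its \emph{linear part} is the complex $(V,d_1)=F/\P^{\geq2}(V)$, and $F$ is \emph{minimal} if $d_1=0$. A morphism $\varphi$ of quasi-free algebras induces a chain map $\varphi_1$ of linear parts.
\end{definition}

The \emph{cobar construction} of a coalgebra $C$, with decomposition map $\overline\Delta:C\to\Cb(C)$, is the quasi-free algebra $\Omega C=(\P(C),d)$ with $dc=d_Cc-l(\overline\Delta c)$. Its linear part is the complex $C$. There is a natural bijection
\[
\Hom_{alg}(\Omega C,A)\cong\Hom_{coalg}(C,BA),\qquad\varphi\mapsto\varphi^\flat,
\]
since both sides consist of the maps $\tau:C\to A$ of degree $0$ with $\tau d_C=d_A\tau+l\,\Cb(\tau)\,\overline\Delta$. We denote the unit by $\eta$ and the counit by $\epsilon$.

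\subsection{The homology of the bar construction}

Both lemmas below are well known (compare \cite[Chapter 11]{LV}), and in our situation they have direct proofs.

\begin{lemma}\label{lem:bar}
A morphism $p:A\to A'$ of simply-connected algebras is a quasi-isomorphism if and only if $Bp$ is one.
\end{lemma}

\begin{proof}
Filter $\Cone(Bp)$ by word length. The first stage is $\Cone(p)$, and the $k$th graded piece is $\C(k)\otimes_{\Sigma_k}\Cone(p^{\otimes k})$. Suppose that $\Cone(p)$ has no homology below degree $m$. Writing $p^{\otimes k}$ as a composite of maps $\id\otimes p\otimes\id$, we see from the K\"unneth formula that the pieces with $k\geq2$ have no homology below degree $m+2$. Hence $H_m\Cone(p)\cong H_m\Cone(Bp)$. By induction on $m$, one cone is acyclic if and only if the other is.
\end{proof}

\begin{lemma}\label{lem:unit}
The unit $\eta:D\to B\Omega D$ is a quasi-isomorphism.
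\end{lemma}

\begin{proof}
As a graded space, $B\Omega D=D\oplus\P^{\geq2}(D)\oplus S$ with $S=\Cb(\P(D))$. The projection onto $D$ is a chain map and a left inverse of $\eta$. For $s\in S$ we have $ds\equiv l(s)$ modulo $S$. So by \eqref{eq:root} every element of the kernel of the projection is uniquely of the form $s+ds'$ with $s,s'\in S$. Such an element is a cycle only if $s=0$, so the kernel is acyclic.
\end{proof}

\section{Paths and Maurer-Cartan elements}

Here we recall the moduli space in which the invariant lies and rewrite it in terms of morphisms. Let $\K[t,dt]$ denote the polynomial forms on the interval, with $|dt|=-1$. For an algebra $A$ put $A[t,dt]=A\otimes\K[t,dt]$, and let $e_0,e_1:A[t,dt]\to A$ be the evaluations at $t=0$ and $t=1$.

\begin{definition}
A \emph{path} from $\varphi_0:F\to A$ to $\varphi_1:F\to A$ is a morphism $\Phi:F\to A[t,dt]$ with $e_0\Phi=\varphi_0$ and $e_1\Phi=\varphi_1$. We write $\cl{F,A}$ for $\Hom_{alg}(F,A)$ modulo the equivalence relation generated by paths.
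\end{definition}

Let $M=(\P(H),d)$ be minimal and write $d|_H=-\sum_{n\geq2}\delta_n$, where $\delta_n$ takes values in trees with $n$ leaves. Let $A$ be an algebra with structure map $\gamma:\P(A)\to A$. The \emph{convolution algebra} $\g=\Hom_\K(H,A)$ has the brackets
\[
l_1(x)=d_Ax,\qquad l_n(x_1,\dots,x_n)=\gamma\Big(\sum_{\sigma\in\Sigma_n}\pm\,\id\otimes x_{\sigma(1)}\otimes\dots\otimes x_{\sigma(n)}\Big)\delta_n .
\]
They satisfy the shifted $L_\infty$-relations, but we will not use this. A \emph{Maurer-Cartan element} is an $x\in\g_0$ with $\sum_{n\geq1}\frac1{n!}l_n(x,\dots,x)=0$. \emph{Gauge equivalence} is the equivalence relation generated by identifying the two ends of each Maurer-Cartan element of $\g\otimes\K[t,dt]$. The set of equivalence classes is the \emph{moduli space} $\mathcal{MC}(\g)$.

\begin{lemma}\label{lem:mc}
Restriction to $H$ identifies the morphisms $M\to A$ with the Maurer-Cartan elements of $\g$. If $H$ is finite-dimensional, then $\cl{M,A}=\mathcal{MC}(\g)$.
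\end{lemma}

\begin{proof}
An element $x\in\g_0$ extends uniquely to a map of graded algebras $\hat x:\P(H)\to A$, and
\[
\sum_{n\geq1}\frac1{n!}l_n(x,\dots,x)=d_Ax+\sum_{n\geq2}\hat x\delta_n=(d_A\hat x-\hat xd)|_H .
\]
This vanishes exactly when $\hat x$ is a chain map. If $H$ is finite-dimensional, then $\g\otimes\K[t,dt]=\Hom_\K(H,A[t,dt])$, and the same computation identifies its Maurer-Cartan elements with paths.
\end{proof}

\part{Algebraic Hopf invariants}

\section{Example: Whitehead's integral}

This section only serves as motivation. Consider pairs $(\omega,\theta)$ of a $2$-form and a $3$-form on a manifold with $d\omega=0$ and $d\theta=\omega^2$. These are the equations of the minimal model of $S^2$. On $S^3$, with a volume form $v$ of integral $1$, every solution can be written as
\[
\omega=d\beta,\qquad\theta=\beta\wedge d\beta+hv+d\xi,
\]
where $h$ is a number. For the pair $(f^*\omega_0,0)$ defined by a smooth map $f:S^3\to S^2$ and a normalized area form $\omega_0$, the number $-h$ is Whitehead's integral for the Hopf invariant \cite{Wh}.

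The forms $\beta$ and $\xi$ are subject to no equation. Given two solutions with the same $h$, we can interpolate $\beta$ and $\xi$ linearly, and the displayed formulas then give a solution on $S^3\times[0,1]$ joining them. The next section finds such free parameters in general.

\section{A change of generators}

In this section we prove Theorem \ref{thm:product}. For a quasi-free algebra $F=(\P(V),d)$ and a graded vector space $U$, let $F[U]=(\P(V\oplus U\oplus dU),d)$ be the algebra obtained by freely adjoining $U$ and a copy $dU$ of $U$ one degree lower. By construction,
\begin{equation}\label{eq:free}
\Hom_{alg}(F[U],A)=\Hom_{alg}(F,A)\times\Hom_\K(U,A)_0 .
\end{equation}

\begin{lemma}\label{lem:line}
\leavevmode
\begin{enumerate}
\item Restriction $\cl{F[U],A}\to\cl{F,A}$ is a bijection for every algebra $A$.
\item As a complex $F[U]=F\oplus I$, where the ideal $I$ generated by $U\oplus dU$ is acyclic.
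\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{eq:free} every morphism $F\to A$ extends to $F[U]$. Suppose that the restrictions of $\varphi_0,\varphi_1:F[U]\to A$ are the ends of a path, possibly a constant one. Extending this path by
\[
u\longmapsto(1-t)\varphi_0(u)+t\varphi_1(u)
\]
gives a path from $\varphi_0$ to $\varphi_1$. For a chain of paths, first extend the intermediate morphisms arbitrarily.

(2) Let $h$ be the derivation of degree $1$ with $h(du)=u$ and $h(U)=h(V)=0$. The derivation $dh+hd$ is zero on $V$ and the identity on $U\oplus dU$. It therefore acts as multiplication by $k$ on the subcomplex of trees with exactly $k$ leaves in $U\oplus dU$. The ideal $I$ is the sum of these subcomplexes for $k\geq1$.
\end{proof}

\begin{lemma}\label{lem:inverse}
Let $V$ and $W$ be simply-connected. A map of graded algebras $\varphi:\P(W)\to\P(V)$ with bijective linear part is bijective.
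\end{lemma}

\begin{proof}
The decreasing filtration by the number of leaves is finite in each degree, and $\varphi$ induces the isomorphism $\P(\varphi_1)$ on the associated graded.
\end{proof}

\begin{definition}
A \emph{minimal model} of a coalgebra $C$ is a morphism $i:M\to\Omega C$, where $M=(\P(H),d)$ is minimal and $i_1:H\to C$ is a quasi-isomorphism. In particular $H\cong H_*(C)$.
\end{definition}

In view of \eqref{eq:free}, the following proposition contains Theorem \ref{thm:product}.

\begin{proposition}\label{prop:split}
Let $i:M\to\Omega C$ be a minimal model and let $U\subset C$ be a graded complement of the cycles. The morphism $M[U]\to\Omega C$ given by $i$ and the inclusion of $U$ is an isomorphism. Hence $i^*:\cl{\Omega C,A}\to\cl{M,A}$ is a bijection for every algebra $A$.
\end{proposition}

\begin{proof}
The maps $i_1$ and $d_C|_U$ are injective and $C=i_1H\oplus U\oplus d_CU$. So the linear part of $M[U]\to\Omega C$ is bijective. Now apply Lemma \ref{lem:inverse} and Lemma \ref{lem:line}(1).
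\end{proof}

\section{Algebraic Hopf invariants}

We now recall the invariant and check that the choices it requires can be made.

\begin{definition}\label{def:hopf}
Let $C$ and $D$ be coalgebras. Choose a minimal model $i:M\to\Omega C$ and a quasi-isomorphism $p:\Omega D\to L$ to an algebra with zero differential. The \emph{algebraic Hopf invariant} of a morphism $f:C\to D$ is
\[
mc_\infty(f)=[\,p\circ\Omega f\circ i\,]\in\cl{M,L}.
\]
When $H_*(C)$ is finite-dimensional, this is an element of $\mathcal{MC}(\Hom_\K(H_*(C),H_*(\Omega D)))$ by Lemma \ref{lem:mc}.
\end{definition}

\begin{remark}
This is the invariant of \cite[Section 9]{W}. There $H_*(C)$ is made into a coalgebra over the bar construction of $\P$. Its cobar construction is a minimal algebra $M$, and an $\infty$-quasi-isomorphism from $H_*(C)$ to $C$ is by definition a morphism $i$ as above. The morphism $p$ chosen there is a strict quasi-isomorphism onto $H_*(\Omega D)$. So every choice made in \cite{W} is allowed in Definition \ref{def:hopf}.
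\end{remark}

The next proposition is proved by Sullivan's two inductions \cite{Sul}, the second one in dual form. Its second part serves only to show that the invariant exists.

\begin{proposition}\label{prop:exist}
\leavevmode
\begin{enumerate}
\item Every coalgebra $C$ has a minimal model.
\item For every coalgebra $D$ there is a quasi-isomorphism $p:\Omega D\to L$ with $d_L=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Write $C=H\oplus U\oplus d_CU$, with $U$ a complement of the cycles. By Lemma \ref{lem:inverse}, $\Omega C$ is freely generated by $H\oplus U\oplus dU$. By the same lemma this remains true if we alter the elements of a basis of $H$ by elements of the ideal generated by $U\oplus dU$.

Suppose that $H_{<n}$ has been altered so that it generates a subalgebra $M'$ closed under $d$. Then $M'[U]=M'\oplus I$ contains all elements of $\Omega C$ of degree less than $n$. For a basis element $x\in H_n$, Lemma \ref{lem:line}(2) lets us write the cycle $dx$ as $m+dy$ with $m\in M'$ and $y\in I$. Replace $x$ by $x-y$. By induction on $n$ we arrange that $H$ generates a dg subalgebra $M$. Its linear part is a subcomplex of $C$ complementary to $U\oplus d_CU$, which is acyclic and contains all boundaries. So $M\subset\Omega C$ is a minimal model.

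(2) It suffices to find a simply-connected $L$ with $d_L=0$ and a quasi-isomorphism $\nu:D\to BL$. Indeed, $\nu=p^\flat=Bp\circ\eta$ for some $p$, and Lemmas \ref{lem:bar} and \ref{lem:unit} apply.

Suppose we have an algebra $L'$ with zero differential in degrees $2,\dots,n-1$, and a morphism $\nu':D\to BL'$ whose cone has no homology in degrees $\leq n$. For $n=2$ take $L'=0$. Put $N=H_{n+1}\Cone(\nu')$, and choose a linear map
\[
(k,\tau):\Cone(\nu')_{n+1}=\Cb(L')_{n+1}\oplus D_n\longrightarrow N
\]
sending each cycle to its class. Since it kills boundaries, $kd=0$ and $k\nu'=\tau d$. Let $L''=L'\oplus N$, with $N$ in degree $n$. Its operations are $l_{L'}+k$ on $\Cb(L')$ and zero on words involving $N$. The equation $kd=0$ says that $L''$ is an algebra. The equation $k\nu'=\tau d$ says that $\nu'$ lifts to a morphism $\nu'':D\to BL''$ with $N$-component $\tau$.

In degrees $\leq n+1$ the kernel of the surjection $\Cone(\nu'')\to\Cone(\nu')$ is just $N$. The connecting map $H_{n+1}\Cone(\nu')\to N$ is induced by $(k,\tau)$, so it is the identity. Hence $\Cone(\nu'')$ has no homology in degrees $\leq n+1$. The construction stabilizes in each degree and yields $L$ and $\nu$.
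\end{proof}

\section{Completeness of the algebraic Hopf invariants}

In this section we prove homotopy invariance and completeness together.

\begin{theorem}\label{thm:complete}
For every choice of $i$ and $p$, the map $f\mapsto mc_\infty(f)$ factors through a bijection $[C,D]\to\cl{M,L}$.
\end{theorem}

\begin{proof}
For a coalgebra $E$ put $T(E)=\cl{\Omega E,L}$.

\emph{Step 1: $T$ is a contravariant functor on the homotopy category.} Let $w:E\to E'$ be a quasi-isomorphism and let $j$ be a minimal model of $E$. Then $\Omega w\circ j$ is a minimal model of $E'$, because its linear part is $wj_1$. By Proposition \ref{prop:split} both $j^*$ and $j^*\circ T(w)$ are bijections, so $T(w)$ is a bijection.

\emph{Step 2: $\varphi\mapsto\varphi^\flat$ induces a map $\beta:T(E)\to[E,BL]$.} Let $L^I\subset L[t,dt]$ be the simply-connected subalgebra consisting of the cycles of degree $2$ and all elements of higher degree. The inclusion of the constants $c:L\to L^I$ is a quasi-isomorphism, and so is $Bc$ by Lemma \ref{lem:bar}. The morphisms $Be_0,Be_1:B(L^I)\to BL$ are left inverses of $Bc$, so they are equal in the homotopy category. A path $\Phi:\Omega E\to L[t,dt]$ lands in $L^I$, since $\Omega E$ is simply-connected. Its ends correspond to $Be_0\circ\Phi^\flat$ and $Be_1\circ\Phi^\flat$, which therefore agree in $[E,BL]$.

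\emph{Step 3: $\beta$ is a bijection.} The map $\beta$ is natural for morphisms of coalgebras. It is then natural for inverses of quasi-isomorphisms, and hence for all morphisms of the homotopy category. The counit $\epsilon:\Omega BL\to L$ defines a class $[\epsilon]\in T(BL)$, and $u\mapsto T(u)[\epsilon]$ is inverse to $\beta$ because
\[
T(\varphi^\flat)[\epsilon]=[\epsilon\circ\Omega(\varphi^\flat)]=[\varphi],\qquad\beta\big(T(u)[\epsilon]\big)=\epsilon^\flat\circ u=u .
\]

\emph{Step 4.} By Lemmas \ref{lem:bar} and \ref{lem:unit}, $p^\flat=Bp\circ\eta:D\to BL$ is a quasi-isomorphism. Together with Proposition \ref{prop:split} this gives bijections
\[
[C,D]\xrightarrow{\ p^\flat\circ-\ }[C,BL]\xrightarrow{\ \beta^{-1}\ }\cl{\Omega C,L}\xrightarrow{\ i^*\ }\cl{M,L}.
\]
Since $p^\flat\circ f=(p\circ\Omega f)^\flat$, their composite sends $f$ to $[p\circ\Omega f\circ i]=mc_\infty(f)$.
\end{proof}

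\section{Application: Rational homotopy theory}

We now take $\K=\Q$ and let $\C$ be the cocommutative cooperad. The \emph{rational homotopy category} is obtained from simply-connected based spaces by inverting the rational homotopy equivalences. Two maps are \emph{rationally homotopic} if they become equal in it. When the source is a CW-complex, this means that their composites with the rationalization $Y\to Y_\Q$ are homotopic.

\begin{theorem}[Quillen {\cite[Theorem I]{Q}}]\label{thm:quillen}
There is a functor $\C\lambda$ from simply-connected based spaces to simply-connected cocommutative dg coalgebras which induces an equivalence from the rational homotopy category to the homotopy category of coalgebras. It satisfies $H_*(\C\lambda X)\cong\tilde H_*(X;\Q)$.
\end{theorem}

The algebraic Hopf invariant of a map $f:X\to Y$ is by definition that of $\C\lambda(f)$, and $\mathcal{MC}(X,Y)$ is the moduli space of $\Hom_\Q(\tilde H_*(X;\Q),H_*(\Omega\,\C\lambda Y))$.

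\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:quillen}, the morphisms $X\to Y$ in the rational homotopy category form the set $[\C\lambda X,\C\lambda Y]$. By Theorem \ref{thm:complete}, $mc_\infty$ maps this set bijectively to $\cl{M,L}$. Since $X$ is finite, $\tilde H_*(X;\Q)$ is finite-dimensional, so $\cl{M,L}=\mathcal{MC}(X,Y)$ by Lemma \ref{lem:mc}.
\end{proof}

\section{Coalgebras without connectivity assumptions}\label{sec:general}

In this supplementary section we drop Convention \ref{conv:sc} and treat the setting of \cite[Theorem 10.1]{W}. A morphism $w$ of coalgebras is now a \emph{weak equivalence} if $\Omega w$ is a quasi-isomorphism, and $[C,D]$ refers to the localization at these morphisms. This is the homotopy category of the model structure of \cite{Val,DCH}.

The proof in \cite{W} uses that $i:M\to\Omega C$ is a quasi-isomorphism. Without connectivity this has to be assumed, as the following coalgebra from \cite[Section 4.1]{DCH} shows.

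\begin{remark}
Let $\C$ be the coassociative cooperad. Let $A=\K e$ with $|e|=1$, $l(e\otimes e)=e$ and no other operations. Let $C\subset BA$ be spanned by $e$ and $e\otimes e$. Then $H_*(C)=0$, so the moduli space is a point. But the morphism $\Omega C\to A$ adjoint to the inclusion sends the cycle $e$ to $e$, so $H_*(\Omega C)\neq0$. Hence the identity and the zero map are different in $[C,C]$.
\end{remark}

Call $(\P(V),d)$ \emph{cellular} if $V$ has an exhaustive filtration $0=V^0\subset V^1\subset\cdots$ with $dV^k\subset\P(V^{k-1})$. The cobar construction of a conilpotent coalgebra is cellular: refine the coradical filtration so that at each stage the cycles are added first. This applies both to $\Omega C$ and to the algebra $M$ used in \cite{W}.

For a convolution algebra $\g$, let $\Gamma_k\g$ be spanned by the bracket expressions in at least $k$ elements. In \cite{W} the moduli space is defined when $\g$ is \emph{degree-wise nilpotent}, meaning that in each degree $\Gamma_k\g$ vanishes for large $k$.

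\begin{theorem}\label{thm:general}
Let $M=(\P(H),d)$ be minimal and cellular, and let $i:M\to\Omega C$ and $p:\Omega D\to L$ be quasi-isomorphisms. Then $f\mapsto[p\circ\Omega f\circ i]$ factors through a bijection $[C,D]\to\cl{M,L}$. If $\g=\Hom_\K(H,L)$ is degree-wise nilpotent, then $\cl{M,L}=\mathcal{MC}(\g)$.
\end{theorem}

Lemma \ref{lem:line} did not use connectivity, but Lemma \ref{lem:inverse} did. The isomorphism of Proposition \ref{prop:split} is therefore replaced by a retraction, by means of the following standard facts.

\begin{lemma}\label{lem:general}
\leavevmode
\begin{enumerate}
\item A morphism $\varphi$ out of a cellular algebra lifts along any surjective quasi-isomorphism $q$.
\item A quasi-isomorphism $j:F\to F'$ of cellular algebras induces a bijection $j^*:\cl{F',A}\to\cl{F,A}$.
\item The counit $\epsilon:\Omega BA\to A$ is a quasi-isomorphism.
\end{enumerate}
\end{lemma}

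\begin{proof}
(1) Suppose the lift $\psi$ is defined on $V^{k-1}$, and let $v$ run through a basis of a complement in $V^k$. Choose $a$ with $qa=\varphi v$. Then $\psi(dv)-da$ is a cycle in the acyclic complex $\ker q$, so it equals $db$ with $b\in\ker q$. Put $\psi v=a+b$.

(2) Let $U$ be the graded space underlying $F'$, and extend $j$ by the identity of $U$ to $q:F[U]\to F'$. By Lemma \ref{lem:line}(2) this is a surjective quasi-isomorphism, so it has a section $\sigma$. Since $\sigma^*q^*=\id$, the map $q^*$ is injective, and so is $j^*$ by Lemma \ref{lem:line}(1). This argument applies to every quasi-isomorphism of cellular algebras, in particular to $\sigma$. So $\sigma^*$ is bijective, and hence so are $q^*$ and $j^*$.

(3) The space $\Omega BA=\P(\C(A))$ is spanned by trees with leaves in $A$ in which some top vertices, meaning vertices all of whose inputs are leaves, are marked as belonging to $BA$. Filter by the number of leaves, and give each graded piece the finite filtration by the number of vertices. What remains of the differential is the internal differential of $\C$ and $A$ together with the removal of a mark. For a fixed tree we get a tensor product in which every top vertex contributes the cone of an isomorphism. If the tree has a vertex this is acyclic, and it stays so on taking coinvariants. So the inclusion of the subcomplex $A$ of trees without vertices is a quasi-isomorphism, and $\epsilon$ is a left inverse of it.
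\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
By Lemma \ref{lem:general}(2), the functor $T=\cl{\Omega(-),L}$ inverts weak equivalences and $i^*$ is bijective. By Lemma \ref{lem:general}(3), $B$ sends quasi-isomorphisms to weak equivalences, and $p^\flat$ is a weak equivalence because $\epsilon\circ\Omega(p^\flat)=p$. Steps 2 to 4 of the proof of Theorem \ref{thm:complete}, with $L^I=L[t,dt]$, now give the first statement.

For the second statement we must replace a path $\Phi:M\to L[t,dt]$ by one with the same ends whose degree in $t$ is bounded on $H$. Let $J\subset\K[t,dt,s,ds]$ be the ideal of forms which restrict to zero on the three lines $t=0$, $t=1$ and $s=0$. It is acyclic, since it has the kernel of $e_0:\K[s,ds]\to\K$ as a tensor factor. By Lemma \ref{lem:general}(1), $\Phi$ lifts to $L\otimes(\K[t,dt]\oplus J)$. The restriction of any lift to $s=1$ is a path with the same ends as $\Phi$.

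In the inductive construction of the lift we may add to the value on a generator $v$ any element $d(s\,g(t))$, where $g\in L_{|v|+1}[t]$ and $g(0)=g(1)=0$. At $s=1$ this changes the coefficient of $dt$ by $\pm g'(t)$, which is an arbitrary polynomial with integral zero over $[0,1]$. So we can make that coefficient constant.

The new path restricts on $H$ to $x(t)+y\,dt$, where $y\in\g_1$ and $x(t)=\sum_kx_kt^k$ with $x_k\in\g_0$. The $dt$-component of its Maurer-Cartan equation is
\[
x'(t)=\pm\sum_{n\geq0}\frac1{n!}\,l_{n+1}(x(t),\dots,x(t),y).
\]
Comparing coefficients shows inductively that $x_k\in\Gamma_k\g$. Hence $x_k=0$ for large $k$, and the path lies in $\g\otimes\K[t,dt]$.
\end{proof}

\end{document}
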